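\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Complete classification and stability of closed $p$-elasticae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all closed $p$-elasticae in Euclidean space, for every exponent $p\in(1,\infty)$ and in every dimension. Up to similarity and multiple covering they are the circle, the figure-eight, and exactly one $(m,n)$-torus knot for each pair of coprime integers $m>2n>0$. We also prove that in dimension three or higher the once covered circle is the only stable one. Both results follow from four sign inequalities for the derivatives of two period integrals.
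\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Closed elastic curves in space have been well understood since the work of Langer and Singer. They found all closed critical points of the total squared curvature at fixed length \cite{LS84}, and showed that only the once covered circle is stable \cite{LS85}. This paper addresses the same two problems for the \emph{$p$-bending energy}
\[
\B_p[\gamma]:=\int_\gamma k^p\,ds,\qquad p\in(1,\infty),
\]
of an immersed curve $\gamma$ in $\R^d$. Here $s$ is the arclength and $k=|\gamma_{ss}|$ is the curvature. The length is denoted by $\Len[\gamma]$.

\begin{definition}[$p$-Elastica]
An immersed curve $\gamma\in W^{2,p}(0,1;\R^d)$ is a \emph{$p$-elastica} if, for some $\lambda\in\R$, the first variation of $\B_p+\lambda\Len$ at $\gamma$ vanishes in all directions in $C^\infty_{\rm c}(0,1;\R^d)$. It is \emph{closed} if its position and its unit tangent agree at the two endpoints.
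\end{definition}

For $d=2$, Miura and Yoshizawa \cite{MY} classified and parametrized all $p$-elasticae, including the flat-core solutions discovered by Watanabe \cite{Wat}. They deduced that the closed ones are the circle, the figure-eight $p$-elastica, and their multiple coverings. For $d\geq3$, Gruen and Miura \cite{GM} proved that a non-planar $p$-elastica is either flat-core, or analytic and three-dimensional. They also recorded as open whether the stability theorem of Langer and Singer holds for $p\neq2$.

The closest earlier result is due to Gruen \cite{Gru}. He proved that for every $p$ and all coprime $m>2n>0$, the $(m,n)$-torus knot is realized by a closed $p$-elastica lying on an embedded torus of revolution. His proof finds a connected subset of the parameter space on which one of two closing conditions holds, and then uses intermediate values for the other. Such an argument does not decide whether these solutions are unique, or whether there are further ones. For $p=2$ these questions are answered with elliptic integrals, which are not available for general $p$.

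Our aim is to settle both the classification and the stability problem for all $p$ and $d$. We begin with a parametrization of the non-planar curves. Throughout the paper we put
\[
a:=\frac{2(p-1)}{p}\in(0,2),
\]
and for a parameter $h>-1$,
\[
g(u):=1-(u-h)^2,\qquad f(u):=u^a g(u).
\]
On the interval $D:=(\max\{0,h-1\},h+1)$ the function $f$ increases from $0$ to its maximum, attained at a point $u_+$, and then decreases to $0$. Let
\[
\Omega:=\{(h,\ell)\mid h>-1,\ \ell>0,\ \ell^2<f(u_+)\}.
\]
For $(h,\ell)\in\Omega$ let $u_1<u_2$ be the solutions of $f=\ell^2$ in $D$, let $y:=\sqrt{f-\ell^2}$, and define
\begin{equation}\label{eq:periods}
P:=\int_{u_1}^{u_2}\frac{u^{a-1}}{y}\,du,\qquad
Z:=\int_{u_1}^{u_2}\frac{(h-u)u^{a-1}}{y}\,du,\qquad
\Theta:=\int_{u_1}^{u_2}\frac{\ell}{g\,y}\,du .
\end{equation}
Let $u(s)$ be the even $2P$-periodic function given on $[0,P]$ by $s=\int_{u_1}^{u(s)}u^{a-1}y^{-1}du$. In the limiting case $\ell^2=f(u_+)$ let $u(s)\equiv u_+$. In both cases put
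\[
z:=h-u,\qquad Y:=u^{a-1}u_s,\qquad \varphi(s):=\int_0^s\frac{\ell u^{1-a}}{g(u)}\,d\sigma .
\]

\begin{theorem}[Formulae for non-planar $p$-elasticae]\label{thm:formula}
Let $p\in(1,\infty)$, and let $\gamma$ be a non-planar $p$-elastica in $\R^d$ which is not flat-core. Then, up to similarity and reparametrization, $\gamma$ is an arc of the unit speed curve
\begin{equation}\label{eq:param}
\gamma_{h,\ell}(s)=\left(\frac{p}{p-1}\,\frac{Y+i\ell z}{\sqrt{1-z^2}}\,e^{i\varphi},\ \int_0^s z\,d\sigma\right)\in\C\times\R=\R^3
\end{equation}
for a unique pair $(h,\ell)$ with $h>-1$, $\ell>0$ and $\ell^2\leq f(u_+)$. Conversely, every arc of every $\gamma_{h,\ell}$ is a non-planar $p$-elastica, with curvature $u^{1/p}$.
\end{theorem}

Similarities always include reflections. The case $\ell^2=f(u_+)$ gives the helices. Theorem \ref{thm:formula} is a convenient form of the integration in cylindrical coordinates used in \cite{LS84,Gru}. The main results are the next three theorems. The first one determines the solutions of the closing condition $Z=0$.

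\begin{theorem}[Monotonicity]\label{thm:mono}
Let $p\in(1,\infty)$. There is $h_*\in(0,1)$ such that the set $\{Z=0\}\subset\Omega$ is the graph of an increasing analytic function $\ell=\ell(h)$, $h\in(h_*,\infty)$. The function $h\mapsto\Theta(h,\ell(h))$ has positive derivative and maps $(h_*,\infty)$ onto $(\frac\pi2,\pi)$.
\end{theorem}

Hence for coprime integers $m>2n>0$ there is exactly one $(h,\ell)\in\Omega$ with
\begin{equation}\label{eq:closing}
Z=0,\qquad \Theta=\pi\Big(1-\frac nm\Big).
\end{equation}
We write $\Gamma_{m,n}$ for the restriction of the corresponding curve $\gamma_{h,\ell}$ to $[0,2mP]$.

\begin{theorem}[Classification of closed $p$-elasticae]\label{thm:closed}
Let $p\in(1,\infty)$ and $d\geq3$. A curve in $\R^d$ is a closed $p$-elastica if and only if, up to similarity, reparametrization and the choice of the base point, it is an $N$-fold covering, $N\geq1$, of one of the following curves:
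\begin{itemize}
\item[(I)] the circle;
\item[(II)] the figure-eight $p$-elastica;
\item[(III)] the curve $\Gamma_{m,n}$, for coprime integers $m>2n>0$.
\end{itemize}
The curves $\Gamma_{m,n}$ are mutually non-similar. Each of them is analytic and embedded, and is an $(m,n)$-torus knot on an embedded torus of revolution.
\end{theorem}

\begin{remark}
The existence of curves with the properties in the last sentence is Gruen's theorem \cite{Gru}, of which we obtain another proof. What is new is that there is only one curve for each $(m,n)$, and that the list is complete. As usual, the knots with $n=1$ are trivial.
\end{remark}

We call an immersed closed curve $\gamma\in W^{2,p}(\R/\Z;\R^d)$ \emph{stable} if it minimizes $\B_p$ among all closed curves of the same length in some $W^{2,p}$-neighborhood of $\gamma$. The following theorem answers the question raised in \cite{GM}.

\begin{theorem}[Stability]\label{thm:stable}
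Let $p\in(1,\infty)$ and $d\geq3$. A closed curve in $\R^d$ is stable if and only if it is a once covered circle.
\end{theorem}

We close the introduction with an outline of the proofs. Theorem \ref{thm:formula} is derived in Section \ref{sect:EL} from the conservation laws. Section \ref{sect:periods} is the core of the paper. We introduce two vector fields $V_\pm$ on $\Omega$, built from the critical points $u_\pm$ of $f$, and prove that
\[
V_+\Theta>0,\qquad V_-\Theta>0,\qquad V_+Z>0,\qquad V_-Z<0\qquad\text{on }\{Z=0\}.
\]
The tangent of $\{Z=0\}$ then lies between $V_-$ and $V_+$, so $\Theta$ increases along it. The second inequality is proved by moving a contour integral to a complex path on which the real part of the integrand is positive. The third is proved by counting sign changes, in the spirit of known criteria for ratios of Abelian integrals (see e.g.\ \cite{LZ}). Theorems \ref{thm:mono} and \ref{thm:closed} follow in Section \ref{sect:closed}.

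In Section \ref{sect:stability} we show that $V_-$ also produces an explicit variation of $\Gamma_{m,n}$ that decreases the energy, so that the minimax argument of \cite{LS85} is not needed. For the planar curves we use the cut-and-paste method of Miura and Yoshizawa \cite{MYrig}.

\section{The Euler--Lagrange equations}\label{sect:EL}

We use the following known structure theorem.

\begin{theorem}[{\cite[Theorems 1.2--1.4 and Section 2.1]{GM}}]\label{thm:GM}
Every unit speed $p$-elastica in $\R^d$ is of class $C^2$. If it is non-planar, then one of the following holds:
\begin{itemize}
\item[(i)] it is analytic and three-dimensional, with nowhere vanishing curvature and torsion;
\item[(ii)] $p>2$ and it is flat-core.
\end{itemize}
\end{theorem}

A flat-core $p$-elastica is an arc of a $C^1$-concatenation of segments of a fixed oriented line, the axis, and of congruent planar loops. These are the curves of \cite[Theorem 1.3]{MY}, except that each loop may be rotated about the axis.

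We also record some facts on $f$. We have
\begin{equation}\label{eq:fprime}
f'(u)=u^{a-1}\big(ag+2u(h-u)\big)=(a+2)u^{a-1}(u-u_-)(u_+-u),
\end{equation}
where
\begin{equation}\label{eq:roots}
u_-+u_+=\frac{2(a+1)h}{a+2},\qquad u_-u_+=\frac{a(h^2-1)}{a+2}.
\end{equation}
Evaluating the quadratic factor in \eqref{eq:fprime} at $0$, $h$ and $h\pm1$ shows that $u_-<h<u_+$ and $u_+\in D$. It also shows that $u_-\leq0$ if $h\leq1$, and that $0<u_-<h-1$ if $h>1$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Theorem \ref{thm:GM} we may assume that $\gamma$ is an analytic unit speed curve in $\R^3$ with $k>0$ and torsion $\tau\neq0$. Put $T:=\gamma_s$, $W:=k^{p-2}T_s$ and $M:=T\times W$. By the first variation formula \cite[Lemma A.1]{MY}, $\gamma$ is a $p$-elastica if and only if
\begin{equation}\label{eq:EL}
\big(\lambda-(2p-1)k^p\big)T-pW_s=J
\end{equation}
for some constants $\lambda\in\R$ and $J\in\R^3$. These constants are unique, since $T$ is not constant. Multiplying \eqref{eq:EL} by $T$ and by $M$, we get
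\[
(p-1)k^p=\lambda-J\cdot T,\qquad M\cdot J=-pk^{2p-2}\tau\neq0 .
\]
After a similarity we may therefore assume that $J=(p-1)e_3$ and $\ell:=M\cdot e_3>0$. Put $h:=\lambda/(p-1)$, $u:=k^p$ and $z:=T\cdot e_3$. Then $u=h-z$, so $h>-1$, and $|M|^2=u^a$. Moreover
\begin{equation}\label{eq:system}
T_s=u^{1-a}M\times T,\qquad M_s=\frac a2\,e_3\times T .
\end{equation}
In particular $\ell$ is constant, and after a translation
\begin{equation}\label{eq:moment}
M=\ell e_3+\frac a2\,e_3\times\gamma .
\end{equation}
The numbers $h=\lambda/|J|$ and $\ell=\frac2a k^{2p-2}|\tau|$, the latter computed at the scale $|J|=p-1$, depend only on the similarity class of $\gamma$.

Since $M\perp T$ and $\ell\neq0$, we have $|z|<1$, so we can write $T=(\sqrt{1-z^2}\,e^{i\varphi},z)$. From $T\times T_s=u^{1-a}M$ we obtain $g\varphi_s=\ell u^{1-a}$. The identity $|T_s|^2=u^{2-a}$ then becomes
\begin{equation}\label{eq:energy}
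Y^2+\ell^2=f(u),\qquad Y:=u^{a-1}u_s=-W\cdot e_3 .
\end{equation}
The third component of \eqref{eq:EL} gives $Y_s=\frac12u^{1-a}f'(u)$. Hence either $\ell^2=f(u_+)$ and $u\equiv u_+$, or $(h,\ell)\in\Omega$ and $u$ is, up to a shift of $s$, the periodic function defined in the introduction. The horizontal part of $M=u^{a-1}T\times T_s$ equals $i(Y+i\ell z)e^{i\varphi}/\sqrt{1-z^2}$. Comparison with \eqref{eq:moment} gives \eqref{eq:param}, up to a rotation about $e_3$ and a vertical translation.

Conversely, given $(h,\ell)$, solve \eqref{eq:system} with $u:=|M|^{2/a}$ and the initial data
\[
T(0)=\big(\sqrt{g(u_1)},0,h-u_1\big),\qquad M(0)=\ell\Big(\frac{u_1-h}{\sqrt{g(u_1)}},0,1\Big),
\]
where $u_1:=u_+$ in the limiting case. The quantities $|T|=1$, $M\cdot T=0$, $M\cdot e_3=\ell$ and $u+T\cdot e_3=h$ are conserved, so the solution is global. We have $|T_s|^p=u$, $W=M\times T$ and $W_s=\frac a2(zT-e_3)-uT$. This is \eqref{eq:EL} with $\lambda=(p-1)h$ and $J=(p-1)e_3$. Thus $\int T\,ds$ is a $p$-elastica with nonzero torsion, and by the first part it is a translate of $\gamma_{h,\ell}$.
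\end{proof}

Note that for $(h,\ell)\in\Omega$,
\begin{equation}\label{eq:meaning}
\int_0^Pz\,ds=Z,\qquad \varphi(P)=\Theta .
\end{equation}
Hence the shift $s\mapsto s+2P$ acts on $\gamma_{h,\ell}$ as the screw motion with angle $2\Theta$ and height $2Z$.

\section{Period integrals}\label{sect:periods}

If $h\leq0$, then $z<0$ and hence $Z<0$. So in this section we assume that $(h,\ell)\in\Omega$ and $h>0$. A prime denotes the derivative in $u$.

For $c\in\R$ define
\[
V_c:=\partial_\ell+\frac{2c}{a\ell}\,\partial_h .
\]
We put $c_0:=\max\{0,u_-\}$, so that $c_0<u_1$ and $c_0<h<u_+$, and
\[
V_-:=V_{c_0},\qquad V_+:=V_{u_+}.
\]
The goal of this section is the following result.

\begin{proposition}\label{prop:signs}
On $\Omega\cap\{h>0\}$ we have
\[
V_+\Theta>0,\qquad V_-\Theta>0,\qquad \partial_\ell Z<0 .
\]
At the points where $Z=0$ we have in addition
\[
V_+Z>0,\qquad V_-Z<0 .
\]
\end{proposition}

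\subsection{Derivative formulae}

The zeros $u_1,u_2$ of $y^2$ are simple. Hence $y$ is holomorphic in a complex neighborhood of $[u_1,u_2]$ slit along this interval; we choose it positive on the upper side of the slit. For $Q$ analytic near $[u_1,u_2]$ and an odd integer $j$, let
\[
\av{Qy^j}:=\frac12\oint Qy^j\,du,
\]
where the contour encircles the slit clockwise. For $j\geq-1$ this is $\int_{u_1}^{u_2}Qy^jdu$. Such integrals are analytic in $(h,\ell)$ and may be differentiated under the integral sign. Exact differentials integrate to zero, and in particular
\begin{equation}\label{eq:parts}
\av{Qf'y^{-3}}=2\av{Q'y^{-1}}.
\end{equation}

\begin{lemma}\label{lem:deriv}
With $z=h-u$ we have
\begin{align}
V_c\Theta&=\av{u^{a-1}(u-c)y^{-3}},\label{eq:VTheta}\\
V_cZ&=\ell\av{zu^{a-2}(u-c)y^{-3}}-\frac{(2-a)c}{a\ell}\av{zu^{a-2}y^{-1}},\label{eq:VZ}\\
pZ&=\av{(f-p\ell^2)u^{-2}y^{-1}}.\label{eq:Zalt}
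\end{align}
\end{lemma}

\begin{proof}
We use $z$ as the variable of integration. At fixed $z$ we have $\partial_hu=1$, $\partial_hg=0$ and $\partial_hf=af/u$. Since $f=y^2+\ell^2$, it follows that
\[
V_c(y^{-1})=\frac{\ell(u-c)}{uy^3}-\frac{c}{\ell uy}.
\]
Therefore $V_c(\ell y^{-1})=(u-c)f/(uy^3)$, which gives \eqref{eq:VTheta}. Adding the contribution of $V_c(u^{a-1})=\frac{2c(a-1)}{a\ell}u^{a-2}$ gives \eqref{eq:VZ}. Finally, $\av{(y/u)'}=0$ and \eqref{eq:fprime} imply
\[
\av{(f-\ell^2)u^{-2}y^{-1}}=\tfrac12\av{f'u^{-1}y^{-1}}=\tfrac a2\av{fu^{-2}y^{-1}}+Z.
\]
This is \eqref{eq:Zalt}, because $1-\frac a2=\frac1p$.
\end{proof}

\subsection{The derivative of $\Theta$ along $V_-$}

Let
\[
\theta_1:=\frac{\pi}{a+1}\in\Big(\frac\pi3,\pi\Big),
\]
and extend $f$ to the sector $|\arg u|\leq\theta_1$ by the principal branch of $u^a$. The lower bound on $\theta_1$, which is equivalent to $a<2$, will be essential.

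\begin{lemma}\label{lem:zeros}
The only zeros of $f-\ell^2$ in the sector $|\arg u|\leq\theta_1$ are $u_1$ and $u_2$.
\end{lemma}

\begin{proof}
Write $f=-u^a(u-h+1)(u-h-1)$. On the ray $\arg u=\theta_1$ we have $\arg(u-h+1)\in(0,\pi)$ and $\arg(u-h-1)\in(\theta_1,\pi)$. So $f$ has an argument in $(0,a\theta_1+\pi)\subset(0,2\pi)$. Hence $f-\ell^2\notin[0,\infty)$ on this ray. Its argument, taken in $(0,2\pi)$, equals $\pi$ at the origin and tends to $(a+2)\theta_1-\pi=\theta_1$ at infinity.

Along a large circular arc from $\arg u=0$ to $\arg u=\theta_1$, the argument of $f-\ell^2$ increases by $\pi+\theta_1+o(1)$. On the way back to the origin along the ray it increases by $\pi-\theta_1+o(1)$. The lower half of the sector contributes the same amounts. By the argument principle there are exactly two zeros.
\end{proof}

\begin{lemma}\label{lem:contour}
We have $V_-\Theta>0$.
\end{lemma}

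\begin{proof}
\textbf{Step 1} (\textsl{Opening the contour})\textbf{.}
By Lemma \ref{lem:zeros}, $y$ extends from $(u_1,u_2)$ to
\[
\Sigma:=\{0\leq\arg u\leq\theta_1\}\setminus\{u_1,u_2\},
\]
where we include the origin. Write $y=|y|e^{i\psi/2}$ with $\psi$ continuous. Then $\psi=0$ on $(u_1,u_2)$ and $\psi=\pi$ on $[0,u_1)$, and $y$ is purely imaginary on $[0,u_1)\cup(u_2,\infty)$. Put
\[
v:=\frac{u^{a+1}}{a+1}-\frac{c_0u^a}{a},\qquad dv=u^{a-1}(u-c_0)\,du .
\]
By \eqref{eq:VTheta} and symmetry, $V_-\Theta$ is the real part of the integral of $y^{-3}dv$ over the upper half of the contour. The real intervals $[c_0,u_1)$ and $(u_2,\infty)$ contribute nothing to the real part, and the integrand is $O(|u|^{-3-a/2})\,du$ at infinity. Cauchy's theorem thus gives
\begin{equation}\label{eq:path}
V_-\Theta=\re\int_{c_0}^\infty\frac{dv}{y^3}=\int_{c_0}^\infty\cos\Big(\arg dv-\frac{3\psi}2\Big)\frac{|dv|}{|y|^3}
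\end{equation}
along any path in $\Sigma$ from $c_0$ to infinity. The cosine is positive if $\arg dv=\pi$ and $\psi\in(\frac\pi3,\pi)$.

\textbf{Step 2} (\textsl{The case $h>1$})\textbf{.}
Here $c_0=u_->0$. We take the path
\[
u=\varrho(\theta)e^{i\theta},\qquad
\varrho(\theta):=\frac{(a+1)u_-}{a}\,\frac{\sin a\theta}{\sin(a+1)\theta},\qquad 0<\theta<\theta_1,
\]
which runs from $u_-$ to infinity. On this path $v$ is real, $dv\neq0$, and $v\to-\infty$. Hence $\arg dv=\pi$.

We claim that $\arg(u-u_+)\in[\theta_1,\pi)$ on the path. Indeed, \eqref{eq:roots} and $u_+>h$ imply $u_-<\frac{ah}{a+2}$, and so $u_+>\frac{a+1}{a}u_-$. Moreover
\[
\sin\theta_1\sin(a+1)\theta-\sin a\theta\,\sin(\theta_1-\theta)=\sin\theta\,\sin(\theta_1+a\theta)>0 .
\]
Therefore
\[
\im\big(e^{-i\theta_1}(u-u_+)\big)=u_+\sin\theta_1-\varrho(\theta)\sin(\theta_1-\theta)>0 .
\]
Since also $\im u>0$, the claim follows.

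By \eqref{eq:fprime} we have $d(y^2)=(a+2)(u-u_+)|dv|$ along the path, and $y^2$ starts from a negative value. So the claim implies $\psi\in(\theta_1,\pi)\subset(\frac\pi3,\pi)$, and \eqref{eq:path} is positive.

\textbf{Step 3} (\textsl{The case $h\leq1$ and $a\geq1$})\textbf{.}
Now $c_0=0$ and $v=u^{a+1}/(a+1)$. For $\arg u=\theta$, the four terms of
\begin{equation}\label{eq:four}
y^2=(1-h^2)u^a+2hu^{a+1}-u^{a+2}-\ell^2
\end{equation}
have the arguments $a\theta$, $(a+1)\theta$, $(a+2)\theta-\pi$ and $\pi$; the first term may vanish. For $\theta=\theta_1$ these are $a\theta_1$, $\pi$, $\theta_1$ and $\pi$, which all lie in $[\theta_1,\pi]$. Hence $\psi\in(\theta_1,\pi)$ and $\arg dv=\pi$ on the ray $\arg u=\theta_1$. Again \eqref{eq:path} is positive.

\textbf{Step 4} (\textsl{The case $h\leq1$ and $a<1$})\textbf{.}
Now $\theta_1>\frac\pi2$. For $\frac\pi2\leq\arg u\leq\theta_1$, all terms of \eqref{eq:four} have arguments in $[\frac{a\pi}2,\pi]$, and we get $\psi\in(\frac{a\pi}{2},\pi)$ for $u\neq0$. In the variable $v$ this sector becomes the closed convex cone
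\[
K:=\Big\{\frac{(a+1)\pi}2\leq\arg v\leq\pi\Big\}.
\]
The function $U(v):=\re\int_0^vy^{-3}dv$ is continuous on the compact set $K\cup\{\infty\}$, with $U(0)=0$ and $U(\infty)=V_-\Theta$.

At a point $v\in K\setminus\{0\}$, consider the direction $e^{i\omega}$ with $\omega:=\min\{\pi,\frac\pi2+\psi\}$. It belongs to $K$, so moving in this direction we stay in $K$. Furthermore $|\omega-\frac{3\psi}{2}|<\frac\pi2$, so $U$ has positive derivative in this direction. Hence $U$ attains its maximum at $0$ or at $\infty$. For small negative $v$ we have $\psi\in(\frac\pi3,\pi)$, and thus $U(v)>0$. It follows that $U(\infty)=\max U>0$.
\end{proof}

\subsection{The derivative of $Z$ along $V_+$}

\begin{lemma}\label{lem:cheb}
If $Z=0$, then $V_+Z>0$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (\textsl{A formula for the derivative})\textbf{.}
Let $\beta:=a/u_+$ and $\tilde V:=\partial_h+\frac{\beta\ell}{2}\partial_\ell$. This is a positive multiple of $V_+$. In this proof we differentiate at fixed $u$, so that $\partial_hf=af/u-f'$. By \eqref{eq:fprime},
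\[
\tilde V(y^2)=\frac{af}{u}-f'-\beta\ell^2=\beta y^2-Af',\qquad A:=1-\frac{\beta g}{(a+2)(u-u_-)} .
\]
Thus $\tilde Vy=\frac\beta2y-Ay'$ and $\tilde V\ell=\frac\beta2\ell$. The function
\[
\Phi:=\frac{f-p\ell^2}{y}=y-(p-1)\frac{\ell^2}{y}
\]
is homogeneous of degree one in $(y,\ell)$, and hence $\tilde V\Phi=\frac\beta2\Phi-A\Phi'$. We insert this into \eqref{eq:Zalt}, integrate by parts, and use $Z=0$. The result is
\begin{equation}\label{eq:cov}
p\,\tilde VZ=\int_{u_1}^{u_2}r\,d\nu,\qquad r:=u^2\Big(\frac{A}{u^2}\Big)',\qquad d\nu:=\frac{f-p\ell^2}{u^2y}\,du .
\end{equation}
From \eqref{eq:roots} we find
\[
A=\frac{\beta u}{a+2}+\frac{Cu}{u-u_-},\qquad C:=\frac{2(h-u_-)}{(a+2)u_+}>0 .
\]
Consequently
\[
r=-\frac{\beta}{a+2}-\frac{C(2u-u_-)}{(u-u_-)^2},\qquad r'=\frac{2Cu}{(u-u_-)^3}>0\quad\text{for }u>c_0 .
\]

\textbf{Step 2} (\textsl{Sign changes})\textbf{.}
Let $F:=-u^2f'=(a+2)u^{a+1}(u-u_-)(u-u_+)$. Then
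\begin{equation}\label{eq:orth}
\int d\nu=0,\qquad \int F\,d\nu=0 .
\end{equation}
The first identity is $Z=0$. The second holds because $F\,d\nu=-d\big(\frac23y^3-2(p-1)\ell^2y\big)$.

Since $f-p\ell^2<0$ at $u_1$ and $u_2$, the first identity shows that there are points $u_1<\xi_1<u_+<\xi_2<u_2$ such that the density of $\nu$ is positive on $(\xi_1,\xi_2)$ and negative outside $[\xi_1,\xi_2]$. Choose constants $\mu,\mu_0$ so that $G:=F-\mu r-\mu_0$ vanishes at $\xi_1$ and $\xi_2$. As $F(\xi_1)<0<F(\xi_2)$ and $r$ is increasing, we have $\mu>0$.

The derivative of $F$ is
\[
F'=(a+2)u^a\big((a+3)u^2-(a+2)(u_-+u_+)u+(a+1)u_-u_+\big).
\]
By Rolle's theorem the quadratic factor has a root $t_2\in(c_0,u_+)$. Its other root satisfies $t_1\leq c_0$. This follows from Rolle's theorem on $(0,u_-)$ if $u_->0$, and from $t_1t_2\leq0$ if $u_-\leq0$. Thus $F'/r'$ is a positive multiple of
\[
u^a(u-u_-)^3(u-t_1)\Big(1-\frac{t_2}{u}\Big).
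\]
This function is nonpositive on $(c_0,t_2]$ and strictly increasing on $[t_2,\infty)$. Hence $G'=r'(F'/r'-\mu)$ changes sign exactly once on $(c_0,\infty)$, from negative to positive. So $G<0$ on $(\xi_1,\xi_2)$ and $G>0$ outside $[\xi_1,\xi_2]$. By \eqref{eq:orth},
\[
-\mu\int r\,d\nu=\int G\,d\nu<0,
\]
and \eqref{eq:cov} completes the proof.
\end{proof}

\subsection{The remaining inequalities}

\begin{proof}[Proof of Proposition \ref{prop:signs}]
By \eqref{eq:VTheta}, \eqref{eq:fprime} and \eqref{eq:parts},
\[
V_+\Theta=-\frac1{a+2}\av{\frac{f'}{(u-u_-)y^3}}=\frac{2}{a+2}\av{\frac{1}{(u-u_-)^2y}}>0 .
\]
Together with Lemma \ref{lem:contour}, this shows that the affine function $c\mapsto V_c\Theta$ is positive on $[c_0,u_+]$, and in particular at $c=h$. Lemma \ref{lem:deriv} then gives
\[
\partial_\ell Z=\ell\av{(h-u)u^{a-1}y^{-3}}=-\ell\,V_c\Theta|_{c=h}<0 .
\]

In view of Lemma \ref{lem:cheb}, it remains to prove $V_-Z<0$ where $Z=0$. If $h\leq1$, then $V_-=\partial_\ell$ and we are done. Let $h>1$, so that $c_0=u_->0$. We write
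\[
z=\frac{h}{u_+}(u_+-u)-\Big(1-\frac h{u_+}\Big)u
\]
and use \eqref{eq:parts} to obtain
\[
\av{zu^{a-2}(u-u_-)y^{-3}}=-\frac{2h}{(a+2)u_+}\av{u^{-2}y^{-1}}-\Big(1-\frac h{u_+}\Big)V_-\Theta<0 .
\]
On the other hand, $h=z+u$ and $Z=0$ give
\[
h\av{zu^{a-2}y^{-1}}=\av{z^2u^{a-2}y^{-1}}>0.
\]
So both terms in \eqref{eq:VZ} are negative for $c=u_-$.
\end{proof}

\section{Closed $p$-elasticae}\label{sect:closed}

\subsection{The closing curve}

We first examine $Z$ and $\Theta$ for small $\ell$. Since $\partial_\ell Z<0$, the limit $Z_0(h):=\lim_{\ell\downarrow0}Z(h,\ell)\in(-\infty,\infty]$ exists for every $h>0$.

\begin{lemma}\label{lem:Z0}
There is $h_*\in(0,1)$ such that $Z_0<0$ on $(0,h_*)$, $Z_0(h_*)=0$, and $Z_0>0$ on $(h_*,\infty)$.
\end{lemma}

\begin{proof}
Setting $\ell=0$ in the integral for $Z$ gives
\[
\zeta(h):=\int_{-1}^{\min\{1,h\}}\frac{z\,dz}{(h-z)^{1/p}\sqrt{1-z^2}} .
\]
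In the variable $w=u^a$ we have $Z=\frac1a\int(h-w^{1/a})(f-\ell^2)^{-1/2}dw$. If $h\neq1$, then $f=w\,g(w^{1/a})$ is $C^1$ in $w$ up to both ends of $D$, with nonzero derivative there. Hence $Z_0(h)=\zeta(h)$. If $h=1$, the same argument applies to the part $u>h$ of the integral. On the remaining part the integrand is positive, so Fatou's lemma gives $Z_0(1)\geq\zeta(1)$.

For $h\geq1$, comparing $z$ with $-z$ shows that $\zeta(h)\in(0,\infty]$. For $0<h<1$,
\[
\zeta(h)=h^{2-\frac1p}\int_0^1\frac{t\,dt}{(1-t)^{1/p}\sqrt{1-h^2t^2}}-\int_0^1\frac{t\,dt}{(h+t)^{1/p}\sqrt{1-t^2}} .
\]
This is continuous and strictly increasing, negative for small $h$, and tends to $\zeta(1)>0$ as $h\uparrow1$.
\end{proof}

From now on we write $\hat\ell:=h^{-a/2}\ell$.

\begin{lemma}\label{lem:limits}
Consider a sequence of points $(h,\ell)\in\Omega$.
\begin{itemize}
\item[(i)] If $h\to h_\infty\in(0,1)$ and $\ell\to0$, then $\Theta\to\frac\pi2$.
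\item[(ii)] If $h\to\infty$ and $\limsup\hat\ell<1$, then $\Theta\to\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\hat\ell$ converges to some $\hat\ell_\infty\in[0,1)$. If $\hat\ell_\infty>0$, then we are in case (ii), and
\[
\Theta=\int\frac{\hat\ell\,dz}{(1-z^2)\sqrt{(1-z^2)(1-z/h)^a-\hat\ell^2}}
\ \longrightarrow\ \int\frac{\hat\ell_\infty\,dz}{(1-z^2)\sqrt{1-z^2-\hat\ell_\infty^2}}=\pi .
\]
Here each integral is taken between the two simple zeros of the radicand in $(-1,1)$.

Now let $\hat\ell\to0$, and fix a small $\varepsilon>0$. On the set $\{f\geq\varepsilon h^a\}$ the function $g$ is bounded below, so this set contributes $O(\hat\ell)$ to $\Theta$. The rest of $[u_1,u_2]$ consists of two intervals on which $f$ is monotone. By the substitution $x=f(u)$, each of them contributes
\[
\int_{\ell^2}^{\varepsilon h^a}\chi\,\frac{\ell\,dx}{x\sqrt{x-\ell^2}},\qquad \chi:=\frac{u}{|a(1-z^2)+2uz|}.
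\]
Without the factor $\chi$ this integral equals $2\arccos(\hat\ell/\sqrt\varepsilon)$, which tends to $\pi$.

It remains to find the limit of $\chi$ as $\varepsilon\to0$; all limits below are uniform along a tail of the sequence. On the right interval $z\to-1$, so $\chi\to\frac12$. On the left interval, in case (i) we have $u\to0$ while $1-z^2$ stays away from zero, so $\chi\to0$. In case (ii) we have $z\to1$, so $\chi\to\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
There is no zero of $Z$ with $h\leq0$. For $h>0$, the function $Z$ is strictly decreasing in $\ell$, and by \eqref{eq:Zalt} it is negative when $p\ell^2\geq f(u_+)$. So by Lemma \ref{lem:Z0}, $Z(h,\cdot)$ has a zero if and only if $h>h_*$. This zero $\ell(h)$ is unique, is analytic in $h$, and satisfies
\begin{equation}\label{eq:apriori}
p\,\ell(h)^2<f(u_+)\leq(h+1)^a .
\end{equation}

The vector $(V_+Z)V_--(V_-Z)V_+$ annihilates $Z$, so it is tangent to the graph. By Proposition \ref{prop:signs} it is a combination of $V_-$ and $V_+$ with positive coefficients. Hence the derivatives of $h$, $\ell$ and $\Theta$ along this vector are all positive. Thus $\ell(h)$ and $\Theta(h,\ell(h))$ have positive derivatives.

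Let $\ell_*:=\lim_{h\downarrow h_*}\ell(h)$. If $\ell_*>0$, then \eqref{eq:apriori} implies $(h_*,\ell_*)\in\Omega$, and $Z(h_*,\ell_*)=0$ by continuity. This contradicts $Z(h_*,\ell_*)<Z_0(h_*)=0$. So $\ell_*=0$, and Lemma \ref{lem:limits}(i) gives $\Theta\to\frac\pi2$ as $h\downarrow h_*$. As $h\to\infty$, \eqref{eq:apriori} and Lemma \ref{lem:limits}(ii) give $\Theta\to\pi$.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
The closed planar $p$-elasticae are exactly the coverings of the curves (I) and (II), by \cite[Theorem 5.6]{MY}. They remain $p$-elasticae in $\R^d$. By Theorems \ref{thm:GM} and \ref{thm:formula}, three cases are left.

\smallskip
\textbf{Case 1} (\textsl{Flat-core $p$-elasticae})\textbf{.}
These are never closed, as noted in \cite{Gru}; we recall the reason. Each loop lies in a half-plane bounded by the axis and meets the axis only at its ends. Its tangent turns monotonically through one full angle. By \cite[Lemma 5.7]{MY}, its endpoint is displaced from its initial point in the direction in which the segments are traversed.

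Suppose that position and tangent agree at two distinct parameters. Then these parameters either both lie on the axis, or are corresponding points of two different loops in the same half-plane. In both cases the axial displacement between them is a nonempty sum of displacements of segments and full loops. It is therefore nonzero, a contradiction.

\smallskip
\textbf{Case 2} (\textsl{Helices})\textbf{.}
If $\ell^2=f(u_+)$, then $z\equiv h-u_+<0$. So no arc of $\gamma_{h,\ell}$ is closed.

\smallskip
\textbf{Case 3} (\textsl{The curves $\gamma_{h,\ell}$ with $(h,\ell)\in\Omega$})\textbf{.}
Suppose that position and tangent agree at $s_1<s_2$. By \eqref{eq:moment}, so do $M$ and $W=M\times T$, and hence $u$ and $Y$. Therefore $s_2-s_1=2jP$ for some integer $j\geq1$. By \eqref{eq:meaning}, an arc of length $2jP$ is closed if and only if $Z=0$ and $j\Theta\in\pi\Z$. By Theorem \ref{thm:mono}, this happens if and only if \eqref{eq:closing} holds for some coprime $m>2n>0$ and $m$ divides $j$. So the closed arcs are exactly the coverings of the curves $\Gamma_{m,n}$. These are mutually non-similar, because $(h,\ell)$ is a similarity invariant and determines $\Theta$.

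\smallskip
It remains to describe the shape of $\Gamma_{m,n}$. Write it as $(X,x_3)\in\C\times\R$. Since $Z=0$, we have $u_1<h<u_2$, that is, $z(0)>0>z(P)$. So $Y+i\ell z$ never vanishes, and $X\neq0$. By \eqref{eq:param} and \eqref{eq:energy},
\[
|X|=\frac2a\sqrt{u^a-\ell^2}.
\]
Thus $|X|$ is even and $2P$-periodic, with positive derivative on $(0,P)$. The height $x_3$ is odd and $2P$-periodic, is strictly concave on $[0,P]$, and vanishes at $0$ and $P$ with nonzero derivative. Hence $s\mapsto(|X|,x_3)$, $s\in\R/2P\Z$, is a regular simple closed curve in the open half-plane. It generates an embedded torus of revolution containing $\Gamma_{m,n}$.

The argument of $Y+i\ell z$ passes from $\frac\pi2$ to $-\frac\pi2$ on $[0,P]$, where $Y\geq0$. It then passes to $-\frac{3\pi}2$ on $[P,2P]$, where $Y\leq0$. So over one period the argument of $X$ changes by $2\Theta-2\pi=-2\pi n/m$. Two parameters with the same image must differ by $2jP$ with $jn/m\in\Z$, that is, by a multiple of $2mP$. Therefore $\Gamma_{m,n}$ is embedded. It winds $m$ times around the meridian of the torus and $n$ times around the axis.
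\end{proof}

\section{Stability}\label{sect:stability}

By scaling, a closed curve is stable if and only if it is a local minimizer of the dilation invariant functional
\[
\mathcal E[\gamma]:=\big(\Len[\gamma]^{p-1}\B_p[\gamma]\big)^{1/p}
\]
without constraint. In particular, every stable curve is a closed $p$-elastica.

\begin{proposition}\label{prop:unstable}
No covering of $\Gamma_{m,n}$ is stable in $\R^3$.
\end{proposition}

\begin{proof}
It suffices to treat $\Gamma_{m,n}$ itself, since the competitors below may be covered as well. Let $(h_0,\ell_0)$ be its parameters, and let $\Theta_0:=\pi(1-\frac nm)$. For small $t$ we consider the $p$-elastica $\gamma_{h,\ell}$ with
\[
(h,\ell)=(h_0,\ell_0)+t\,V_-(h_0,\ell_0).
\]

\textbf{Step 1} (\textsl{Construction of closed competitors})\textbf{.}
We look for an interval $I_t=[-\sigma_1,P+\sigma_2]$ such that
\begin{equation}\label{eq:adjust}
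\int_{I_t}z\,ds=0,\qquad \int_{I_t}\varphi_s\,ds=\Theta_0 .
\end{equation}
At $t=0$ this holds with $\sigma_1=\sigma_2=0$. The Jacobian determinant with respect to $(\sigma_1,\sigma_2)$ is then $z(0)\varphi_s(P)-z(P)\varphi_s(0)$, which is positive because $z(0)>0>z(P)$ and $\varphi_s>0$. So the implicit function theorem gives solutions $\sigma_1,\sigma_2=O(t)$. Let $P_t$ be the length of $I_t$.

Extend $z$ and $\varphi_s$ from $I_t$ to $\R$ by repeated even reflection across the endpoints, and shift $s$ so that $I_t$ starts at $0$. Call the resulting $2P_t$-periodic functions $\tilde z$ and $\tilde\varphi_s$, and normalize $\tilde\varphi(0)=0$. The unit vector field
\[
\tilde T:=\big(\sqrt{1-\tilde z^2}\,e^{i\tilde\varphi},\tilde z\big)
\]
is Lipschitz, and $|\tilde T_s|^p=h-\tilde z$ almost everywhere. The shift by $2P_t$ rotates $\tilde T$ about $e_3$ through the angle $2\Theta_0$. Since $e^{2i\Theta_0}$ is a nontrivial $m$-th root of unity, $\tilde T$ is $2mP_t$-periodic and its horizontal part has mean zero. Its vertical part has mean zero by \eqref{eq:adjust}.

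Hence $\tilde\gamma_t:=\Gamma_{m,n}(0)+\int_0^s\tilde T\,d\sigma$ is a closed $W^{2,\infty}$-curve of length $2mP_t$, and $\tilde\gamma_0=\Gamma_{m,n}$. Parametrize these curves on $\R/\Z$ with constant speed. As $t\to0$, their second derivatives stay bounded and converge almost everywhere, so $\tilde\gamma_t\to\Gamma_{m,n}$ in $W^{2,p}$.

\textbf{Step 2} (\textsl{The energy of the competitors})\textbf{.}
By \eqref{eq:adjust} we have $\int_{I_t}u\,ds=hP_t$. Therefore
\[
\mathcal E[\tilde\gamma_t]=2mh^{1/p}P_t=2mh^{-a/2}\int_{I_t}u\,ds .
\]
By \eqref{eq:energy},
\begin{equation}\label{eq:split}
u=\frac{Y^2u^{1-a}}{g}+\ell\varphi_s .
\end{equation}
The integral of the first term over $[0,P]$ is the action
\[
S(h,\ell):=\int_{u_1}^{u_2}\frac yg\,du .
\]
Since $Y$ vanishes at $0$ and $P$, replacing $[0,P]$ by $I_t$ changes this integral only by $O(t^3)$. Using \eqref{eq:adjust} for the second term, we obtain
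\begin{equation}\label{eq:expansion}
\mathcal E[\tilde\gamma_t]=2m\,\mathcal G(h,\ell)+O(t^3),\qquad \mathcal G:=h^{-a/2}(S+\ell\Theta_0).
\end{equation}

\textbf{Step 3} (\textsl{The second derivative})\textbf{.}
Differentiation at fixed $z$ gives $\partial_hS=\frac a2P$ and $\partial_\ell S=-\Theta$. Integrating \eqref{eq:split} over $[0,P]$ gives $hP-Z=S+\ell\Theta$. With $\hat\ell=h^{-a/2}\ell$, these identities yield
\[
d\mathcal G=\frac a2h^{-1-a/2}Z\,dh+(\Theta_0-\Theta)\,d\hat\ell .
\]
Both coefficients vanish at $t=0$. Hence $\frac{d}{dt}\mathcal G|_{t=0}=0$ and
\[
\frac{d^2\mathcal G}{dt^2}\Big|_{t=0}=\frac a2h^{-1-a/2}(V_-Z)(V_-h)-(V_-\Theta)(V_-\hat\ell).
\]
Here
\[
V_-h=\frac{2c_0}{a\ell}\geq0,\qquad V_-\hat\ell=h^{-a/2}\Big(1-\frac{c_0}h\Big)>0 .
\]
By Proposition \ref{prop:signs} the second derivative is negative. So \eqref{eq:expansion} shows that $\mathcal E[\tilde\gamma_t]<\mathcal E[\Gamma_{m,n}]$ for all small $t\neq0$.
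\end{proof}

For the planar curves we follow the rotation argument that Miura and Yoshizawa used for $p=2$ in \cite[Section 7]{MYrig}.

\begin{lemma}\label{lem:rotate}
Let $d\geq3$, and let $\gamma$ be a closed unit speed $p$-elastica in $\R^d$ of length $L$. Suppose that $\gamma$ has the same tangent line at parameters $s_1<s_2<s_1+L$, and that $k(s_1)\neq0$. Then $\gamma$ is not stable.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is stable. Apply to the arc $\gamma|_{[s_1,s_2]}$ a small rotation which fixes the common tangent line pointwise and moves the vector $\gamma_{ss}(s_1)$. This is possible because $d\geq3$. We get a closed $W^{2,p}$-curve with the same length and energy, which is $W^{2,p}$-close to $\gamma$. It is therefore stable as well, and so it is a $p$-elastica for any choice of base point. By Theorem \ref{thm:GM} both curves are of class $C^2$. But the rotation creates a jump of the second derivative at $s_1$, a contradiction.
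\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
The inequalities of H\"older and Fenchel give $\mathcal E[\gamma]\geq\int_\gamma k\,ds\geq2\pi$ for every closed curve. Equality holds for the once covered circle, which is therefore stable.

Conversely, a stable curve appears in the list of Theorem \ref{thm:closed}. The curves (III) and their coverings are excluded by Proposition \ref{prop:unstable}. An $N$-fold circle with $N\geq2$ is excluded by Lemma \ref{lem:rotate} with $s_2=s_1+L/N$.

Finally, consider a covering of the figure-eight. By \cite[Theorems 1.2, 1.3 and Section 5]{MY}, we may parametrize the figure-eight as a unit speed curve $(x_1,x_2)$ of period $4K$ with the following properties. The coordinate $x_1$ is odd and $2K$-periodic. The tangential angle $\theta$ satisfies $\theta(s+2K)=-\theta(s)$, and on $[0,K)$ it increases with positive derivative from $0$ to a limit less than $\pi$.

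Since $\int_0^K\cos\theta\,ds=x_1(K)=0$, there is $s_1\in(0,K)$ with $\theta(s_1)=\frac\pi2$. At $s_2:=s_1+2K$ we have $\theta(s_2)=-\frac\pi2$ and $x_1(s_2)=x_1(s_1)$. So the tangent lines at $s_1$ and $s_2$ coincide, and Lemma \ref{lem:rotate} applies.
\end{proof}

\end{document}
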